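# Large deviations for slow–fast stochastic Burgers systems in all scaling regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a stochastic Burgers equation with noise of size $\sqrt\varepsilon$, coupled to a dissipative equation running on a time scale $\delta$. Sun, Wang, Xu and Yang proved a large deviation principle when $\delta/\varepsilon\to0$. We prove one for every limit of $\delta/\varepsilon$ in $[0,\infty]$. All coefficients may depend on both components, and both noises may be degenerate. When the limit is not zero we impose a structural condition on the fast noise. We show by example that without such a condition there may be no large deviation principle at all.

## 1. Introduction

We study the slow component of

$$
\begin{aligned}
dX&=[A_1X+B(X)+f(X,Y)]\,dt+\sqrt\varepsilon\,\sigma_1(X,Y)\,dW,&X_0&=x_0,\\
dY&=\delta^{-1}[A_2Y+g(X,Y)]\,dt+\delta^{-1/2}\sigma_2(X,Y)\,dW,&Y_0&=y_0
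\end{aligned}
\tag{1.1}
$$

on $[0,T]$. In the *Burgers system*, $A_1=A_2$ is the Dirichlet Laplacian on $L^2(0,1)$, with eigenvalues $-\lambda_k=-k^2\pi^2$, and $B(x)=\frac12\partial_\xi(x^2)$. Covariance operators are absorbed into the $\sigma_i$.

### Previous results

Sun, Wang, Xu and Yang [SWXY] proved a large deviation principle (LDP) in $C([0,T];L^2)$ for the Burgers system under four assumptions.

- **(A1)** The coefficients are Lipschitz on $L^2$, and $\sigma_1$ does not depend on $y$.
- **(A2)** $\|\sigma_2(x,y)\|_{HS}\le C(1+|x|)$.
- **(A3)** The Lipschitz constants in $y$ satisfy $L_g<\lambda_1$ and $L_{\sigma_2}^2/\lambda_1+L_g/(\lambda_1-L_g)<1$.
- **(A4)** $\delta/\varepsilon\to0$.

Later work covers locally monotone drifts [HLL], fully locally monotone drifts [HLY], and Burgers equations with reflection [Q]. These papers keep (A4) and $\sigma_1=\sigma_1(x)$. Hu, Salins and Spiliopoulos [HSS] treat reaction–diffusion systems, also under (A4). Their LDP allows $\sigma_1$ to depend on $y$ only in dimension one, with uniformly nondegenerate white noise.

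The regimes $\delta/\varepsilon\to c\in(0,\infty)$ and $\delta/\varepsilon\to\infty$ are left for future work in [HSS] and stated as open in [HLY]. The obstacle is that the control then changes the invariant law of the fast motion.

In finite dimensions such regimes have been studied in [F, V, Sp, P], among others. In infinite dimensions there are moderate deviation results [GSS]. For $\varepsilon=0$ and additive fast noise, [WRD] states an LDP with a quadratic action, assuming that an effective covariance operator is uniformly positive definite. We make no such assumption, and our action is in general not quadratic.

### What is new

1. Theorem 1 gives the LDP for every limit of $\delta/\varepsilon$ in $[0,\infty]$. If the limit is not zero, it uses a condition (H3) on $\sigma_2$. This condition holds for every $\sigma_2=\sigma_2(x)$, however degenerate, and for classes of $y$-dependent noise that include multiplicative space–time white noise.
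2. The coefficient $\sigma_1$ may depend on $y$ and be degenerate. This goes beyond the SPDE results above even when $\delta/\varepsilon\to0$, where (H3) is not needed.
3. Theorem 3 shows that whenever (A4) fails, some system satisfying (A1)–(A3) has no LDP. So (H3) cannot simply be omitted.

We also weaken (A3) to $2L_g+L_{\sigma_2}^2<2\lambda_1$ and strengthen the topology. The framework includes the two-dimensional Navier–Stokes equations on a bounded domain as slow equation.

The main step is Proposition 7, which transfers a control from one fast equation to a nearby one at asymptotically no extra cost. It removes the need for invariant measures of controlled dynamics. We use the variational formula of [BD], Khasminskii's freezing on blocks [K], and the $\Gamma$-convergence view of large deviations [M]. Our feedback is in the spirit of asymptotic coupling [HMS], and convexifying the set of averaged velocities is familiar from singularly perturbed control [G].

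## 2. Setting and results

For $i=1,2$, let $-A_i$ be a self-adjoint operator on a separable Hilbert space $H_i$, bounded below by a positive constant. Put $V_i=D((-A_i)^{1/2})$. We write $|\cdot|$ for the norm of $H_i$, $\|z\|=|(-A_i)^{1/2}z|$, and $\|\cdot\|_*$ for the dual norm. We assume that $V_1\subset H_1$ is compact.

Let $B(x)=B(x,x)$, where $B:V_1\times V_1\to V_1^*$ is bilinear and

$$\langle B(x),x\rangle=0,\qquad \|B(x,z)\|_*^2\le C|x|\,\|x\|\,|z|\,\|z\|.$$

For Burgers, take $B(x,z)=\frac12\partial_\xi(xz)$. Young's inequality gives

$$2\langle B(x+z)-B(x),z\rangle\le\|z\|^2+C|x|^2\|x\|^2|z|^2.\tag{2.1}$$

Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$, with its augmented filtration. Fix $x_0\in H_1$ and $y_0\in H_2$. In the hypotheses, $y,y'\in V_2$ are arbitrary and $\rho=y'-y$.

**(H1)** The maps $f,g,\sigma_i$ are Lipschitz from $H_1\times V_2$ into $H_1$, $H_2$ and the Hilbert–Schmidt operators $U\to H_i$, respectively. Moreover $\|\sigma_i(x,y)\|_{HS}\le C(1+|x|)$.

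**(H2)** There is $\nu>0$ such that, for all $x$,

$$-2\|\rho\|^2+2\langle g(x,y')-g(x,y),\rho\rangle+\|\sigma_2(x,y')-\sigma_2(x,y)\|_{HS}^2\le-4\nu\|\rho\|^2 .$$

**(H3)** There is $\gamma\in(0,1]$ with the following property. For each $R$ there is $K>0$ such that, for $|x|\le R$ and $q=\sigma_2(x,y')^*\rho$,

$$|(\sigma_2(x,y')-\sigma_2(x,y))^*\rho|\le K\min\{|q|,\ |q|^\gamma\|\rho\|^{2-\gamma}\}.$$

If $\gamma<1$, we also require uncorrelated noises: $\sigma_1\sigma_2^*\equiv0$.

For the Burgers system, (A1) and (A2) imply (H1). Condition (A3) implies $2L_g+L_{\sigma_2}^2<2\lambda_1$, which implies (H2).

**Examples satisfying (H3).**

(a) Any $\sigma_2$ independent of $y$, with $\gamma=1$.

(b) Let $\sigma_2=G(x)\Sigma(x,y)$, where $\Sigma$ and $\Sigma^{-1}$ are uniformly bounded operators on $U$, and $\Sigma$ is uniformly Lipschitz in $y\in V_2$ in operator norm. Then $|q|\ge c|G^*\rho|$, and the left side of (H3) is at most $C(1\wedge\|\rho\|)|G^*\rho|$. So (H3) holds with $\gamma=1$. The operator $G(x)$ may be degenerate.

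(c) Consider fast noise $s(X(\xi),Y(\xi))\dot W_2$ on $(0,1)$, where $\dot W_2$ is space–time white noise independent of the slow noise, and $s$ is Lipschitz with $0<c\le s\le C$. Take $H_1=V_2=L^2$ and $H_2=H^{-1}$.

Multiplication by $a$ has squared Hilbert–Schmidt norm $\int_0^1\xi(1-\xi)a^2\,d\xi$ from $L^2$ to $H^{-1}$. So $\sigma_2$ satisfies (H1), and (H2) holds if $L_g/\pi^2+L_s^2/8<1$. With $\psi=(-A_2)^{-1}\rho$ we have $q=s(x,y')\psi$ and $|\psi|_\infty^2\le|\psi|_{L^2}|\rho|_{L^2}$. This gives (H3) with $\gamma=1/2$.

### The rate function

Let $\varepsilon_n\ge0$ and $\delta_n>0$ tend to zero, and let $X_n$ be the corresponding slow component. Put

$$\kappa_n=\varepsilon_n+\delta_n,\qquad\alpha_n=\sqrt{\varepsilon_n/\kappa_n},\qquad\beta_n=\sqrt{\delta_n/\kappa_n}.$$

Except in Theorem 3, we assume $\delta_n/\kappa_n\to\theta\in[0,1]$, and set $\alpha=\sqrt{1-\theta}$ and $\beta=\sqrt\theta$. Condition (A4) is the case $\theta=0$.

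A *control* is a bounded progressively measurable $U$-valued process. Given $x\in H_1$, $S>0$ and a control $u$, solve the *cell equation*

$$dy=[A_2y+g(x,y)+\beta\sigma_2(x,y)u]\,ds+\sigma_2(x,y)\,dW,\qquad y|_{s=0}=0.\tag{2.2}$$

Its mean force and mean cost are

$$\mathsf m(u)=\frac1S\,\mathbb E\int_0^S[f(x,y)+\alpha\sigma_1(x,y)u]\,ds,\qquad \mathsf c(u)=\frac1{2S}\,\mathbb E\int_0^S|u|^2ds.$$

For $p\in H_1$, define

$$h_S(x,p)=\sup_u\{\langle p,\mathsf m(u)\rangle-\mathsf c(u)\}.$$

Let $\mathcal E=C([0,T];H_1)\cap L^2(0,T;V_1)$. For $v\in L^2(0,T;H_1)$, let $\Phi(v)\in\mathcal E$ be the unique solution of

$$\dot\phi=A_1\phi+B(\phi)+v,\qquad\phi_0=x_0.$$

The map $\Phi$ is injective.

**Theorem 1.** *Assume (H1) and (H2). If $\theta>0$, assume also (H3).*

*(i) The limit $\mathcal H_\theta(x,p)=\lim_{S\to\infty}h_S(x,p)$ exists, uniformly on compact sets, and is continuous.*

*(ii) Let $L_\theta(x,v)=\sup_p\{\langle p,v\rangle-\mathcal H_\theta(x,p)\}$. Define*

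$$I_\theta(\phi)=\int_0^TL_\theta(\phi_t,v_t)\,dt\quad\text{if }\phi=\Phi(v),$$

*and $I_\theta=\infty$ off the range of $\Phi$. Then $I_\theta$ has compact level sets in $\mathcal E$, and $X_n$ satisfies the LDP at scale $\kappa_n$. That is, for every Borel set $O\subset\mathcal E$,*

$$-\inf_{O^\circ}I_\theta\le\liminf_n\kappa_n\log\mathbb P(X_n\in O)\le\limsup_n\kappa_n\log\mathbb P(X_n\in O)\le-\inf_{\overline O}I_\theta .$$

For $\theta<1$, this is the LDP at scale $\varepsilon_n$ with rate $(1-\theta)I_\theta$. For $\theta=1$, the scale is $\delta_n$.

**Proposition 2.** *Under the same assumptions, let $Y^x$ solve (2.2) with $u=0$, and let $\mu^x$ be its invariant law.*

*(i) For $\theta=0$,*

$$\mathcal H_0(x,p)=\int\Big[\langle p,f(x,y)\rangle+\tfrac12|\sigma_1(x,y)^*p|^2\Big]\mu^x(dy).$$

*(ii) For $\theta>0$,*

$$\mathcal H_\theta(x,p)=\lim_{S\to\infty}\frac1{\theta S}\log\mathbb E\exp\Big(\theta\int_0^S\langle p,f(x,Y^x)\rangle ds+\alpha\beta\int_0^S\langle p,\sigma_1(x,Y^x)\,dW\rangle\Big).$$

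If $\sigma_1=\sigma_1(x)$ and $\bar f(x)=\int f(x,y)\mu^x(dy)$, part (i) gives

$$L_0(x,v)=\inf\{\tfrac12|u|^2:\ v=\bar f(x)+\sigma_1(x)u\}.$$

Thus Theorem 1 contains the theorem of [SWXY]. At the other extreme, if $f$ is bounded then $L_1(x,v)=\infty$ for $|v|>\sup|f|$.

**Theorem 3.** *Let $\varepsilon_n,\delta_n>0$ tend to zero, with $\delta_n/\varepsilon_n\not\to0$. There is a Burgers system satisfying (A1)–(A3) for which $X_n$ satisfies no LDP in $C([0,T];L^2)$, with any rate function, at scale $\kappa_n$ or at scale $\varepsilon_n$.*

We do not claim that (H3) is necessary. In particular, for $\theta>0$ we do not treat general noise of the form $s(X(\xi),Y(\xi))Q^{1/2}\dot W$ with $Q$ of trace class. We also do not cover the white slow noise of [HSS] or all the drifts of [HLL, HLY].

## 3. Preliminaries

Throughout, $\mathcal M$ denotes a continuous local martingale starting at zero. Like the constants $c,C>0$, it may change from line to line. Put $\operatorname{cost}(u)=\frac12\mathbb E\int_0^T|u|^2dt$.

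### Controlled equations

Let $(X_n^u,Y_n^u)$ solve (1.1) with $W$ replaced by $W+\kappa_n^{-1/2}\int_0^\cdot u$:

$$
\begin{aligned}
dX&=[A_1X+B(X)+F]\,dt+\sqrt{\varepsilon_n}\,\sigma_1\,dW,\qquad F=f+\alpha_n\sigma_1u,\\
\delta_n\,dY&=[A_2Y+g+\beta_n\sigma_2u]\,dt+\sqrt{\delta_n}\,\sigma_2\,dW .
\end{aligned}
\tag{3.1}
$$

We call $F$ the *force*.

We use the following case of [LR, Theorem 5.1.3]. On a Gelfand triple, consider $dZ=\mathcal A(t,Z)dt+\mathcal B(t,Z)dW$ with progressively measurable coefficients and $\mathcal A$ hemicontinuous. There is a unique variational solution if, with $\varrho(z)=C(1+\|z\|^2)(1+|z|^2)$,

$$2\langle\mathcal A(z')-\mathcal A(z),z'-z\rangle+\|\mathcal B(z')-\mathcal B(z)\|_{HS}^2\le\varrho(z)|z'-z|^2,$$

$$2\langle\mathcal A(z),z\rangle\le-c\|z\|^2+C(1+|z|^2),\qquad\|\mathcal A(z)\|_*^2\le\varrho(z),\qquad\|\mathcal B(z)\|_{HS}\le C(1+|z|).$$

By (2.1), (H1) and (H2), this applies to (2.2). It also applies to (3.1), once the fast component is given a large weight in the norm of $H_1\times H_2$.

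The variational formula [BD] states that, for bounded Borel $G$,

$$-\log\mathbb E e^{-G(W)}=\inf_u\Big\{\operatorname{cost}(u)+\mathbb E\,G\Big(W+\int_0^\cdot u\Big)\Big\}.$$

Bounded controls suffice here. Indeed, the shifts by the truncations of a finite-cost process converge almost surely, and their laws have bounded relative entropy. Hence the expectations of bounded Borel functions converge. For bounded Borel $G$ on $\mathcal E$ we obtain

$$-\kappa_n\log\mathbb Ee^{-G(X_n)/\kappa_n}=\inf_u\{\operatorname{cost}(u)+\mathbb E\,G(X_n^u)\}.\tag{3.2}$$

Taking $G=N1_{O^c}$ with $N$ large gives

$$\mathbb P(X_n^{u_n}\in O)\to1\quad\Longrightarrow\quad\liminf_n\kappa_n\log\mathbb P(X_n\in O)\ge-\limsup_n\operatorname{cost}(u_n).\tag{3.3}$$

### Basic estimates

The first lemma is a standard form of the stochastic Gronwall inequality.

**Lemma 4.** *Let $G\ge0$ be continuous and adapted, let $a\ge0$ be progressively measurable and integrable in time, and let $\xi$ be a random variable. Suppose $G_t\le\xi+\int_0^taG\,ds+\mathcal M_t$ on $[0,T]$. Then, for $\eta,N,r>0$,*

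$$\mathbb P(\sup G>r)\le\mathbb P(\xi>\eta)+\mathbb P\Big(\int_0^Ta\,ds>N\Big)+\eta e^N/r .$$

*Proof.* Put $\widetilde G_t=\eta+\int_0^taG\,ds+\mathcal M_t$ and stop at $\inf\{t:G_t>\widetilde G_t\}\wedge T$. The stopped process $e^{-\int_0^ta}\widetilde G_t$ is a nonnegative local supermartingale starting at $\eta$. On $\{\xi\le\eta\}$ we have $G\le\widetilde G$ on all of $[0,T]$. The maximal inequality gives the result. ∎

**Lemma 5.** *The map $\Phi$ sends closed balls of $L^2(0,T;H_1)$ to compact subsets of $\mathcal E$.*

*Proof.* Let $v_j\rightharpoonup v$ and $z_j=\Phi(v_j)-\Phi(v)$. The energy identity bounds $\Phi(v_j)$ in $\mathcal E$, and the equation bounds its derivative in $L^2(0,T;V_1^*)$. By the Aubin–Lions lemma, $(z_j)$ is precompact in $L^2(0,T;H_1)$. So is the family $\{1_{[0,t]}z_j\}_{j,t}$. Therefore $\sup_t|\int_0^t\langle z_j,v_j-v\rangle ds|\to0$. Now (2.1) and Gronwall's inequality give $z_j\to0$ in $\mathcal E$. ∎

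Consider the fast equation in (3.1) with any slow input $x$, any $\delta>0$, and any number in $[0,1]$ in place of $\beta_n$. Itô's formula, (H1), and (H2) applied to the pair $(0,y)$ give

$$\delta\,d|y|^2+2\nu\|y\|^2dt\le C(1+|x|^2)(1+|u|^2)\,dt+d\mathcal M.\tag{3.4}$$

**Lemma 6.** *Fix $N$. Uniformly over controls of cost at most $N$, we have $\|X_n^u-\Phi(F)\|_{\mathcal E}\to0$ in probability. Moreover, for each $\eta>0$ there is a compact $\mathcal K\subset\mathcal E$ such that, for every $r>0$,*

$$\limsup_n\sup_{\operatorname{cost}(u)\le N}\mathbb P(\operatorname{dist}(X_n^u,\mathcal K)>r)\le\eta .\tag{3.5}$$

*Proof.* Add (3.4) to Itô's formula for $|X|^2$, and use $|f|\le C(1+|X|+\|Y\|)$. The process

$$G_t=1+|X_t|^2+\delta_n|Y_t|^2+\int_0^t(\|X\|^2+\nu\|Y\|^2)\,ds$$

then satisfies $G_t\le C+C\int_0^t(1+|u|^2)G\,ds+\mathcal M_t$. By Lemma 4, $\sup G$ is bounded in probability, uniformly in $n$ and $u$. Hence so is $\int_0^T|F|^2dt$.

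For $Z=X-\Phi(F)$, (2.1) gives

$$d|Z|^2+\|Z\|^2dt\le C|X|^2\|X\|^2|Z|^2dt+C\varepsilon_n(1+|X|^2)\,dt+d\mathcal M.$$

Lemma 4 proves the first assertion. For the second, let $\mathcal K$ be the image under $\Phi$ of a large ball. ∎

### Block systems

A *block system* consists of a deterministic partition $0=t_0<\dots<t_b=T$ and a deterministic path $x$ that is constant on each block $[t_k,t_{k+1})$. Given a control $u$, its fast process restarts from $0$ at each $t_k$ and solves

$$\delta\,dy=[A_2y+g(x,y)+\beta\sigma_2(x,y)u]\,dt+\sqrt\delta\,\sigma_2(x,y)\,dW$$

inside each block. Its force is $F=f(x,y)+\alpha\sigma_1(x,y)u$. Block systems use the limiting constants $\alpha,\beta$. We call (3.1) the *true system*.

After rescaling time, a block of length $S\delta$ is the cell equation on $[0,S]$, driven by the increments of $W$ in that block. Conditionally on the path of $W$ before the block, $u$ is a control for this cell equation. Hence, for such a block and any $p\in H_1$,

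$$\mathbb E\int_{t_k}^{t_{k+1}}\big[\langle p,F\rangle-\tfrac12|u|^2\big]dt\le(t_{k+1}-t_k)\,h_S(x_{t_k},p).\tag{3.6}$$

Conversely, any cell control can be copied onto a block as a function of the increments of $W$ there. Copies on different blocks are independent.

If $|x|\le R$, summing (3.4) over the blocks gives

$$\delta\sum_{k=1}^b\mathbb E|y_{t_k-}|^2+\mathbb E\int_0^T|F|^2dt\le C_R\,(T+\operatorname{cost}(u)),\tag{3.7}$$

with $C_R$ independent of $T$, $\delta$ and the partition. By Cauchy–Schwarz, the quantity $J=\delta\sum_k|y_{t_k-}|$ satisfies

$$\mathbb EJ\le\big[C_R\,b\,\delta\,(T+\operatorname{cost}(u))\big]^{1/2}.\tag{3.8}$$

For the true system we put $J=\delta_n|y_0|$.

A sequence of block systems, with time scales $\delta_n$ and $b_n$ blocks, is *admissible for* $\phi\in C([0,T];H_1)$ if $b_n\delta_n\to0$ and its step paths converge uniformly to $\phi$. For bounded costs, $J\to0$ in probability, both for admissible block systems and for the true systems.

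## 4. Transfer of controls

In Sections 4–6 the hypotheses of Theorem 1 are in force.

**Proposition 7.** *Let $\phi\in C([0,T];H_1)$. Consider a sequence of source systems: either the true systems, or block systems admissible for $\phi$. Let them carry controls $u_n$ of bounded cost, with slow paths $x_n$ and forces $F_n$. Suppose $\sup_t|x_n-\phi|\to0$ in probability. Choose target systems in one of two ways.*

*(a) The targets are block systems admissible for $\phi$.*

*(b) The targets are the true systems. In this case assume that the sources are block systems, that $\phi=\Phi(v)$, and that*

$$\sup_{t\le T}\Big|\int_0^t(F_n-v)\,ds\Big|\to0\quad\text{in probability}.\tag{4.1}$$

*Then, along a subsequence, there are controls $u_n'$ for the targets, with forces $F_n'$, such that*

$$\operatorname{cost}(u_n')\le\operatorname{cost}(u_n)+o(1),\qquad\int_0^T|F_n'-F_n|\,dt\to0\quad\text{in probability}.$$

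*In case (b), also $X_n^{u_n'}\to\phi$ in $\mathcal E$ in probability.*

Source and target share $W$ and $\delta_n$. When both are block systems, $\delta_n$ may be any positive sequence tending to zero.

*Proof.* **Step 1: truncation.** We use the classical biting argument. Pass to a subsequence along which

$$l_k=\lim_n\mathbb E\int_0^T|u_n|^21_{\{|u_n|\le k\}}dt$$

exists for every integer $k$. Then $l_k\uparrow l<\infty$. Choose $M_n\to\infty$ so slowly that $\bar u_n=u_n1_{\{|u_n|\le M_n\}}$ satisfies $\mathbb E\int_0^T|\bar u_n|^2dt\to l$. If $\theta=0$, also require $\beta_nM_n\to0$. Since

$$\lim_n\mathbb E\int_0^T|\bar u_n|^21_{\{|\bar u_n|>k\}}dt=l-l_k,$$

the functions $|\bar u_n|^2$ are uniformly integrable on $\Omega\times[0,T]$.

We now drop the index $n$, take it large, and mark target quantities with a prime. Let $(\alpha^\circ,\beta^\circ)$ and $(\alpha',\beta')$ be the constants of source and target. Put

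$$\eta=|\alpha'-\alpha^\circ|+|\beta'-\beta^\circ|+1/M.$$

Then $\eta\to0$. Since $|u-\bar u|\le|u|^2/M$,

$$|\alpha'\bar u-\alpha^\circ u|+|\beta'\bar u-\beta^\circ u|\le2\eta(1+|u|^2).\tag{4.2}$$

**Step 2: the feedback.** Set

$$R=1+\sup|\phi|,\qquad\tau=\inf\{t:|x_t|\vee|x_t'|\ge R\}\wedge T,$$

$$z=x'-x,\qquad\rho=y'-y,\qquad q=\sigma_2(x',y')^*\rho.$$

Suppose $\theta>0$, and take $K$ from (H3). By Young's inequality there is $\Gamma>0$ such that, for all $a\ge0$,

$$Ka|q|^\gamma\|\rho\|^{2-\gamma}\le\tfrac\nu2\|\rho\|^2+K\Gamma a^{2/\gamma}|q|^2.\tag{4.3}$$

Let $\Pi$ be the projection onto the closed unit ball of $U$. Define

$$w=-2K|\bar u|\,\Pi\big(\Gamma|\bar u|^{2/\gamma-1}q\big),\qquad\chi=1\wedge\big(\Gamma|\bar u|^{2/\gamma-1}|q|\big).$$

Then

$$|w|=2K|\bar u|\chi,\qquad\langle w,q\rangle=-2K|\bar u||q|\chi .$$

If $\theta=0$, put $w=0$ and $\chi=0$. In both cases the target control is

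$$u'=(\bar u+w)1_{\{t<\tau\}}.$$

This closed-loop equation is well posed. For fixed $n$, the feedback $w$ is bounded. It is Lipschitz in $(x',y')\in H_1\times V_2$ on sets where $|x'|+|y'|+|y_t|$ is bounded. After a Lipschitz cutoff in this quantity, the existence theorem of Section 3 applies, block by block if necessary. The bound on the control does not depend on the cutoff, so the energy estimates exclude explosion. We then switch the control off at $\tau$.

Thus $u'$ is a control and $|u'|\le C|u|$. In particular, the target costs are bounded.

**Step 3: the distance between the fast processes.** We work on $[0,\tau)$. Write

$$\sigma=\sigma_2(x,y),\qquad\tilde\sigma=\sigma_2(x',y),\qquad\sigma'=\sigma_2(x',y').$$

Between restarts, $\delta\,d|\rho|^2=\mathcal Q\,dt+d\mathcal M$. By (H1) and (H2),

$$\mathcal Q\le-3\nu\|\rho\|^2+C|z|^2+2\langle\beta'\sigma'u'-\beta^\circ\sigma u,\rho\rangle .$$

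Decompose

$$\beta'\sigma'u'-\beta^\circ\sigma u=\beta'[\sigma'w+(\sigma'-\tilde\sigma)\bar u]+\beta'(\tilde\sigma-\sigma)\bar u+\sigma(\beta'\bar u-\beta^\circ u).$$

By (H1) and (4.2), the last two terms contribute to $\mathcal Q$ at most

$$\nu\|\rho\|^2+C|u|^2|z|^2+C\eta(1+|u|^2)|\rho|.$$

If $\theta=0$, the first term contributes at most $C\beta'M\|\rho\|^2\le\nu\|\rho\|^2$. If $\theta>0$, we have

$$|\bar u|\,|(\sigma'-\tilde\sigma)^*\rho|\le K|\bar u||q|\chi+\tfrac\nu2\|\rho\|^2 .$$

When $\chi=1$, this follows from the first bound in (H3). When $\chi<1$, it follows from the second bound and (4.3). So the first term contributes at most $\nu\|\rho\|^2-2\beta'K|\bar u||q|\chi$, where $\beta'\to\sqrt\theta>0$. In all cases,

$$\mathcal Q\le-c\big(\|\rho\|^2+|\bar u||q|\chi\big)+C(1+|u|^2)\big(|z|^2+\eta|\rho|\big).$$

To remove the factor $|\rho|$ from the last term, we use a Lyapunov function of linear growth. Put

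$$\Psi=\sqrt{1+|\rho|^2},\qquad D=\frac{\|\rho\|^2+|\bar u||q|\chi}{\Psi}.$$

Since $\Psi$ is a concave function of $|\rho|^2$, Itô's formula gives

$$\delta\,d\Psi+cD\,dt\le C(1+|u|^2)(|z|^2+\eta)\,dt+d\mathcal M$$

between restarts. Since $\Psi$ is 1-Lipschitz in $\rho$, the initial value and the jumps of $\delta\Psi$ total at most $\delta+J+J'$. Therefore

$$\int_0^{t\wedge\tau}D\,ds\le C(\delta+J+J')+C\int_0^{t\wedge\tau}(1+|u|^2)(|z|^2+\eta)\,ds+\mathcal M_t .\tag{4.4}$$

**Step 4: the difference between the forces.** We claim that

$$1\wedge\|\rho\|\le C\sqrt D,\qquad\|\rho\|\le C(\sqrt D+D),\qquad|w|\le C(1+|u|)^{1/\gamma}\sqrt D.\tag{4.5}$$

The last inequality is needed only when $\theta>0$. If $\|\rho\|\le1$, then $\Psi\le C$, and the claim follows from

$$|w|^2\le4K^2\Gamma|\bar u|^{2/\gamma}\cdot|\bar u||q|\chi.$$

If $\|\rho\|>1$, then $D\ge c\|\rho\|\ge c$, and the claim follows from $|w|\le2K|\bar u|$.

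When $\gamma<1$ we have $\sigma_1(x',y')w=0$, because $w$ is a scalar multiple of $\sigma_2(x',y')^*\rho$. So in every case $|\sigma_1(x',y')w|\le C(1+|u|)\sqrt D$. Also, (H1) gives

$$\|\sigma_1(x',y')-\sigma_1(x,y)\|_{HS}\le C\big(|z|+(1\wedge\|\rho\|)\big).$$

Together with (4.2), (4.5) and the Lipschitz bound on $f$, this yields

$$|F'-F|\le C(1+|u|)(|z|+\sqrt D)+CD+C\eta(1+|u|^2)\quad\text{on }[0,\tau).\tag{4.6}$$

**Step 5: convergence.** We show that

$$\mathbb P(\tau=T)\to1,\qquad\int_0^\tau D\,dt\to0\quad\text{in probability}.\tag{4.7}$$

In case (a), both slow paths converge uniformly to $\phi$ in probability. Then (4.7) follows from (4.4), (3.8) and Lemma 4 with $a=0$.

In case (b), put

$$Z=x'-\phi,\qquad\omega=\sup_{t\le T}\Big|\int_0^t\langle Z,F-v\rangle ds\Big|.$$

Freezing $Z$ on $k$ equal subintervals gives

$$\omega\le\sup_{|t-s|\le T/k}|Z_t-Z_s|\int_0^T|F-v|\,dt+2k\sup|Z|\,\sup_t\Big|\int_0^t(F-v)\,ds\Big|.$$

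Apply (3.5) to the target, and (3.7) and (4.1) to the source. Letting first $n\to\infty$ and then $k\to\infty$ shows that $\omega\to0$ in probability.

Let $\eta_1=\eta+\sup|x-\phi|^2$, which tends to zero. Before $\tau$ we have $|Z|\le2R$ and $|z|^2\le2|Z|^2+2\eta_1$. So (4.6) implies

$$|Z|\,|F'-F|\le C(1+|u|^2)(|Z|^2+\eta_1)+CD.$$

By Itô's formula and (2.1), before $\tau$,

$$d|Z|^2+\|Z\|^2dt\le\big[C\|\phi\|^2|Z|^2+2|Z||F'-F|+2\langle Z,F-v\rangle+C\varepsilon\big]dt+d\mathcal M.$$

Integrate, and add a large multiple of (4.4) to absorb the term $CD$. The process

$$G_t=|Z_{t\wedge\tau}|^2+\int_0^{t\wedge\tau}(\|Z\|^2+D)\,ds$$

then satisfies

$$G_t\le\xi+C\int_0^t(1+|u|^2+\|\phi\|^2)\,G\,ds+\mathcal M_t,$$

where

$$\xi=C\Big(\varepsilon+\delta+J+J'+\omega+\eta_1\int_0^T(1+|u|^2)\,dt\Big)\to0\quad\text{in probability}.$$

Lemma 4 gives $\sup G\to0$ in probability. On $\{\tau<T\}$ we have $|Z_\tau|\ge1$, because the deterministic path $x$ stays in the open ball of radius $R$. This proves (4.7), and also $x'\to\phi$ in $\mathcal E$ in probability.

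**Step 6: conclusion.** By (4.6), (4.7) and Cauchy–Schwarz, $\int_0^T|F'-F|\,dt\to0$ in probability.

By (4.5) and (4.7), $w1_{\{t<\tau\}}\to0$ in measure on $\Omega\times[0,T]$. Its square is bounded by $C|\bar u|^2$, which is uniformly integrable by Step 1. Hence $\mathbb E\int_0^\tau|w|^2dt\to0$, and $\operatorname{cost}(u')\le\operatorname{cost}(u)+o(1)$. ∎

## 5. The effective Hamiltonian

**Proof of Theorem 1(i).** For $|x|\le R$, apply (3.7) to one block of length $S$ with $\delta=1$. This gives $|\mathsf m(u)|^2\le C_R(1+\mathsf c(u))$. Consequently

$$h_S(x,0)=0,\qquad|h_S(x,p)|\le C_R(1+|p|^2),\tag{5.1}$$

and every control within $1$ of the supremum has $\mathsf c(u)\le C_R(1+|p|^2)$.

Fix $(x,p)$. Choose sequences $(S_n,x_n,p_n)$ and $(S_n',x_n',p_n')$ tending to $(\infty,x,p)$ that realize, respectively, the joint upper and lower limits of $h$ there. Replacing the second sequence by a subsequence, we may assume $S_n/S_n'\to0$. Set $\delta_n=T/S_n'$.

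For the source, take the constant path $x_n$ and fill $[0,T]$ with blocks of length $S_n\delta_n$. On each block, copy a control that is within $1/n$ of optimal for $h_{S_n}(x_n,p_n)$. Use the zero control on the remaining block, whose length tends to zero. The costs are bounded, $b_n\delta_n\le T/S_n+\delta_n\to0$, and

$$\mathbb E\int_0^T\langle p_n,F_n\rangle dt-\operatorname{cost}(u_n)=T\,h_{S_n}(x_n,p_n)+o(1).$$

For the target, take a single block with value $x_n'$, and apply Proposition 7(a) with $\phi\equiv x$. By (3.7), $\int_0^T|F_n'-F_n|\,dt$ is bounded in $L^2(\Omega)$, so it tends to zero in mean. Along the subsequence, (3.6) gives

$$T\,h_{S_n'}(x_n',p_n')\ge\mathbb E\int_0^T\langle p_n',F_n'\rangle dt-\operatorname{cost}(u_n')\ge T\,h_{S_n}(x_n,p_n)-o(1).$$

So the joint limit exists at every $(x,p)$. This implies that the limit is continuous and that the convergence is uniform on compact sets. ∎

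In particular, $L_\theta$ is nonnegative and lower semicontinuous, so $I_\theta$ is well defined.

**Proof of Proposition 2.** By (H2), the difference $\rho$ of two uncontrolled cell solutions satisfies

$$\frac d{ds}\mathbb E|\rho|^2\le-4\nu\,\mathbb E\|\rho\|^2.$$

This exponential contraction and (3.4) give a unique invariant law $\mu^x$, with $\int\|y\|^2\mu^x(dy)<\infty$.

(i) When $\beta=0$, the cell solution does not depend on $u$. The optimal control is $\sigma_1(x,Y^x)^*p$, so

$$h_S(x,p)=\frac1S\,\mathbb E\int_0^S\Big[\langle p,f(x,Y^x)\rangle+\tfrac12|\sigma_1(x,Y^x)^*p|^2\Big]ds.$$

The integrand is a Lipschitz function on $V_2$. Replacing $Y^x$ by a stationary solution changes the average by $O(S^{-1/2})$.

(ii) Fix $S,x,p$, and let $\Xi$ be the exponent in the statement. Let $\Xi^u$ be its value after shifting $W$ by $\beta\int_0^\cdot u$. Then

$$\mathbb E\,\Xi^u=\theta S\langle p,\mathsf m(u)\rangle,\qquad\mathbb E|\Xi^u|^2\le C(1+\mathsf c(u)).$$

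For the truncation $\Xi_k=(\Xi\wedge k)\vee(-k)$, the variational formula gives

$$\log\mathbb Ee^{\Xi_k}=\sup_u\{\mathbb E\,\Xi_k^u-\theta S\,\mathsf c(u)\}.$$

By the second-moment bound, this supremum and the one defining $h_S$ may be restricted to $\mathsf c(u)\le C'$, with $C'$ independent of $k$. For such controls, $|\mathbb E\,\Xi_k^u-\mathbb E\,\Xi^u|\le C/k$. Letting $k\to\infty$ gives $\log\mathbb Ee^{\Xi}=\theta S\,h_S(x,p)$. ∎

## 6. Proof of the large deviation principle

We omit the subscript $\theta$.

### Local upper bound

Fix $\phi\in\mathcal E$ and put

$$c_*=-\lim_{r\downarrow0}\limsup_n\kappa_n\log\mathbb P(\|X_n-\phi\|_{\mathcal E}\le r).$$

We prove $I(\phi)\le c_*$, and may assume $c_*<\infty$.

Apply (3.2) with $G=k1_{\{\|\cdot-\phi\|_{\mathcal E}>1/k\}}$. For infinitely many $n$ there is a control $u$ with

$$\operatorname{cost}(u)+k\,\mathbb P(\|X_n^u-\phi\|_{\mathcal E}>1/k)\le c_*+1/k.$$

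So along a subsequence we have controls with $X_n^{u_n}\to\phi$ in probability and $\limsup\operatorname{cost}(u_n)\le c_*$.

By Lemma 6, $\Phi(F_n)\to\phi$ in probability. The map $B:\mathcal E\to L^1(0,T;V_1^*)$ is continuous. Hence, for every $t$,

$$\int_0^tF_n\,ds\to\phi_t-x_0-\int_0^t[A_1\phi+B(\phi)]\,ds\quad\text{in }V_1^*,\text{ in probability}.\tag{6.1}$$

As targets, take $b_n$ equal blocks with values $\phi_{t_k}$, where $b_n\to\infty$ and $b_n\delta_n\to0$. Proposition 7(a) gives controls $u_n'$ with $\limsup\operatorname{cost}(u_n')\le c_*$, whose forces $F_n'$ also satisfy (6.1).

By (3.7), $F_n'$ is bounded in $L^2(\Omega\times[0,T];H_1)$. So we may take expectations in (6.1) for $F_n'$. Along a further subsequence, $\mathbb EF_n'$ converges weakly in $L^2(0,T;H_1)$ to some $v$. It follows that $\phi=\Phi(v)$.

Let $p\in C([0,T];H_1)$, and sum (3.6) over the blocks with $p_{t_k}$ in place of $p$. The cell horizon $T/(b_n\delta_n)$ tends to infinity. Theorem 1(i) therefore gives

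$$\int_0^T[\langle p_t,v_t\rangle-\mathcal H(\phi_t,p_t)]\,dt\le c_*.\tag{6.2}$$

By continuity of $\mathcal H$ and (5.1), this extends to all $p\in L^2(0,T;H_1)$. Let $(p^i)$ be dense in $H_1$, with $p^1=0$. Choosing $p_t$ measurably among $p^1,\dots,p^k$ yields

$$\int_0^T\max_{i\le k}\,[\langle p^i,v_t\rangle-\mathcal H(\phi_t,p^i)]\,dt\le c_*.$$

Monotone convergence gives $I(\phi)\le c_*$.

### Local lower bound

**Lemma 8.** *Suppose $L(x,v)<\infty$, and let $k\ge1$. There are finitely many cell controls $u^i$ at $x$, with horizons $S_i\ge k$, and convex weights $\pi_i$, such that*

$$\Big|\sum_i\pi_i\mathsf m(u^i)-v\Big|\le\frac1k,\qquad\sum_i\pi_i\mathsf c(u^i)\le L(x,v)+\frac1k .$$

*Proof.* Consider all pairs $(\mathsf m(u),c')$ with $c'\ge\mathsf c(u)$ and horizon at least $k$. Their closed convex hull is the epigraph of a proper, nonnegative, lower semicontinuous convex function $\Lambda$. Its conjugate is

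$$\Lambda^*(p)=\sup_{S\ge k}h_S(x,p)\ge\mathcal H(x,p).$$

By the Fenchel–Moreau theorem, $\Lambda=\Lambda^{**}\le L(x,\cdot)$. So $(v,L(x,v))$ lies in the closed convex hull. ∎

Let $\phi=\Phi(v)$ with $I(\phi)<\infty$. Put $\ell_t=L(\phi_t,v_t)$ and $\zeta=(v,\ell)\in L^1(0,T;H_1\times\mathbb R)$.

Divide $[0,T]$ into $k$ equal intervals $T_j$. Choose $s_j\in T_j$ with $\ell_{s_j}<\infty$ and

$$\int_{T_j}|\zeta_t-\zeta_{s_j}|\,dt\le\frac1{|T_j|}\int_{T_j}\int_{T_j}|\zeta_t-\zeta_s|\,dt\,ds.$$

The sum of the right sides is at most twice the $L^1$ distance from $\zeta$ to its piecewise average, so it tends to zero. Let $\phi^k,v^k,\ell^k$ be the step functions obtained by sampling at the $s_j$. Then $\phi^k\to\phi$ uniformly, while $v^k\to v$ and $\ell^k\to\ell$ in $L^1$.

Apply Lemma 8 at each $(\phi_{s_j},v_{s_j})$, obtaining $u^{ji}$, $S_{ji}$ and $\pi_{ji}$. Split $T_j$ into intervals of lengths $\pi_{ji}|T_j|$. Fill the $i$-th interval with blocks of length $S_{ji}\delta_n$ carrying copies of $u^{ji}$. Use the zero control on the leftover block.

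With slow path $\phi^k$, this defines a block system, a control $u_{n,k}$ and a force $F_{n,k}$. They satisfy

$$\limsup_nb_{n,k}\delta_n\le T/k,\qquad\operatorname{cost}(u_{n,k})\le\int_0^T\ell^k\,dt+T/k .$$

For fixed $k$, there are $O(1/\delta_n)$ blocks. The integrals of the force over them are independent and have second moments $O(\delta_n^2)$. Hence, as $n\to\infty$,

$$\int_{T_j}F_{n,k}\,dt\to|T_j|\sum_i\pi_{ji}\mathsf m(u^{ji})\quad\text{in }L^2(\Omega;H_1).$$

By (3.7), $\mathbb E\int_0^T|F_{n,k}-v|^2dt$ is bounded uniformly in $n$ and $k$. Using Cauchy–Schwarz on the last incomplete interval $T_j\cap[0,t]$, we get

$$\limsup_n\mathbb E\sup_t\Big|\int_0^t(F_{n,k}-v)\,ds\Big|\le\frac Tk+\|v^k-v\|_{L^1}+C\sqrt{T/k}.$$

Now let $k=k_n\to\infty$ sufficiently slowly. We obtain block systems admissible for $\phi$ that satisfy (4.1), with costs at most $I(\phi)+o(1)$.

By Proposition 7(b), every subsequence has a further subsequence with controls $u_n'$ such that $X_n^{u_n'}\to\phi$ in probability and $\limsup\operatorname{cost}(u_n')\le I(\phi)$. By (3.3), for every $r>0$,

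$$\liminf_n\kappa_n\log\mathbb P(\|X_n-\phi\|_{\mathcal E}<r)\ge-I(\phi).\tag{6.3}$$

This proves the lower bound for open sets.

### Completion of the proof

Fix $N$, and let $\mathcal K_N$ be the compact set in (3.5) with $\eta=1/4$. Apply (3.2) with $G=2N1_{\{\operatorname{dist}(\cdot,\mathcal K_N)\le r\}}$. For large $n$, every control has either cost greater than $N$ or $\mathbb E\,G(X_n^u)\ge N$. Hence, for every $r>0$,

$$\limsup_n\kappa_n\log\mathbb P(\operatorname{dist}(X_n,\mathcal K_N)>r)\le-N.\tag{6.4}$$

The two local bounds imply that $I$ is lower semicontinuous. By (6.3) and (6.4), $\{I<N\}\subset\mathcal K_N$. So $I$ has compact level sets.

Finally, let $O$ be closed and let $0<N<\inf_OI$. (If $\inf_OI=0$ there is nothing to prove.) By the local upper bound, each point of $\mathcal K_N$ has an open ball around it that either misses $O$ or has probability at most $e^{-N/\kappa_n}$ for large $n$. Finitely many of these balls cover an $r$-neighbourhood of $\mathcal K_N$ for some $r>0$. With (6.4), this gives $\limsup_n\kappa_n\log\mathbb P(X_n\in O)\le-N$. Letting $N\uparrow\inf_OI$ completes the proof of Theorem 1. ∎

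## 7. Proof of Theorem 3

We arrange that one fast mode stays exactly zero along one subsequence and receives an exponentially small input along another. Multiplicative noise then amplifies that input at bounded cost.

**Construction.** Let $e_k=\sqrt2\sin(k\pi\xi)$ and $y^{(k)}=\langle y,e_k\rangle$. Take $x_0=y_0=e_1$, and let $\bar X=\Phi(0)$ be the unforced Burgers solution. Then $|\bar X_T|<|\bar X_0|=1$. Choose a Lipschitz function $\psi:\mathbb R\to[0,1]$ that vanishes near $1$ and equals $1$ near $|\bar X_T|$.

The functional

$$\Theta(\phi)=\langle\phi_T-x_0,e_1\rangle+\int_0^T\Big[\lambda_1\langle\phi_t,e_1\rangle+\frac12\int_0^1\phi_t^2\,e_1'\,d\xi\Big]dt$$

is continuous on $C([0,T];L^2)$, and $\Theta(\Phi(v))=\int_0^T\langle v,e_1\rangle dt$. We may therefore choose $0<t_1<t_2<T$ and an open ball $\mathcal O$ around $\bar X$ in $C([0,T];L^2)$ such that:

- $\psi(|\bar X_t|)=0$ for $t\le t_1$;
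- $\psi(|\phi_t|)=1$ for $t\in[t_2,T]$ and $\phi\in\mathcal O$;
- $\Theta\le(T-t_2)/2$ on $\mathcal O$.

Pass to a subsequence along which $\inf_n\beta_n>0$ and the intervals

$$E_n=[e^{-\lambda_1T/\delta_n},\,e^{-\lambda_1t_1/\delta_n}]$$

satisfy $\max E_{n+1}\le\frac12\min E_n$. It suffices to disprove the LDP along this subsequence. Let $E=\bigcup_{n\text{ odd}}E_n$ and $s(a)=\min(1,a^+)$. Define

$$f(x,y)=s(y^{(2)})\,e_1,\qquad g(x,y)=\min\{\psi(|x|),\operatorname{dist}(y^{(1)},E)\}\,e_2,$$

$$\sigma_1=0,\qquad\sigma_2(x,y)=s(y^{(2)})\,e_2\otimes e_2 .$$

Conditions (A1) and (A2) hold with $L_g=L_{\sigma_2}=1$. Condition (A3) holds because $\pi^{-2}+(\pi^2-1)^{-1}<1$. For any control, $Y_t^{(1)}=e^{-\lambda_1t/\delta_n}$, which lies in $E_n$ for $t\ge t_1$.

**Odd $n$.** Along the pair $(\bar X_t,e^{-\lambda_1t/\delta_n}e_1)$, the coefficients $f$, $g$ and $\sigma_2$ all vanish. By uniqueness,

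$$X_n=\bar X\quad\text{almost surely}.\tag{7.1}$$

**Even $n$.** Choose $\Lambda\ge1$ so large that

$$(\Lambda/2-\lambda_2-1/2)(T-t_2)>\lambda_1T.\tag{7.2}$$

Use the constant controls $u_n=(\Lambda/\beta_n)e_2$, whose costs are bounded. The second mode $\zeta$ of the controlled fast process solves

$$\delta_n\,d\zeta=[-\lambda_2\zeta+g^{(2)}+\Lambda s(\zeta)]\,dt+\sqrt{\delta_n}\,s(\zeta)\,dW^{(2)},\qquad\zeta_0=0,$$

with $0\le g^{(2)}\le1$. Below zero the noise vanishes and the drift is positive, so $\zeta\ge0$. Also $\mathbb E\zeta_T\le(1+\Lambda)/\lambda_2$.

Put $\mu=e^{-\lambda_1T/\delta_n}/(2\Lambda)$. The spacing of the intervals gives $\operatorname{dist}(E_n,E)\ge\Lambda\mu$. On the event $\{X_n^{u_n}\in\mathcal O\}$ we therefore have $g^{(2)}\ge\Lambda\mu$ throughout $[t_2,T]$. There,

$$\frac{g^{(2)}+\Lambda s(\zeta)}{\mu+\zeta}\ge\Lambda(1-s(\zeta)),$$

as one checks separately for $\zeta\le1$ and $\zeta>1$. On the same event,

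$$\int_0^Ts(\zeta)\,dt=\Theta(X_n^{u_n})\le(T-t_2)/2.$$

Apply Itô's formula to $\delta_n\log(\mu+\zeta)$ on $[t_2,T]$. Since $s(\zeta)\le\mu+\zeta$, the martingale term $\xi_n$ has variance at most $\delta_nT$, and the Itô correction to the drift is at least $-1/2$. Thus, on $\{X_n^{u_n}\in\mathcal O\}$,

$$(\Lambda/2-\lambda_2-1/2)(T-t_2)+\xi_n\le\delta_n\log(1+\zeta_T/\mu)\le\lambda_1T+\delta_n\log(2\Lambda)+\delta_n\zeta_T .$$

Both $\xi_n$ and $\delta_n\zeta_T$ tend to zero in probability. By (7.2), $\mathbb P(X_n^{u_n}\in\mathcal O)\to0$ along even $n$. Now (3.3) gives

$$\liminf_{n\text{ even}}\kappa_n\log\mathbb P(X_n\notin\mathcal O)>-\infty .\tag{7.3}$$

The same holds with $\varepsilon_n$ in place of $\kappa_n$, since $\varepsilon_n\le\kappa_n$.

**Conclusion.** Suppose an LDP held at either scale, with rate function $I$. By (7.1), the lower bound for the open set $\{\phi\ne\bar X\}$ forces $I=\infty$ on that set. The upper bound for the closed set $\mathcal O^c$ then contradicts (7.3). ∎
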